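# Ensemble Kalman inversion converges without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the unmodified ensemble Kalman inversion iteration: fixed ensemble size, any fixed step size, no inflation, with or without perturbed observations. With Tikhonov regularization and any analytic forward map, almost surely the ensemble either escapes to infinity or converges to one critical point of the objective on the initial affine hull. Standard derivative bounds exclude escape. Perturbed observations almost surely avoid nondegenerate saddles, so for generic problems the limit is a strict local minimizer. We also obtain explicit rates. For linear problems and $J$ affinely independent particles, perturbing the observations slows the decay of the loss from $n^{-1}$ to exactly $n^{-(J+2)/(2J+1)+o(1)}$. The main tool is a Lyapunov function which shows that the ensemble collapses at the same polynomial rate in every direction.

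## 1. The algorithm and previous results

Let $G$ be a forward map between Euclidean spaces, $y$ the data and $\Gamma$ the noise covariance. Let $u_{\rm pr}$ and $\Sigma$ be the prior mean and covariance, and let $h>0$ be a step size. Put

$$F(u)=\sqrt h\,\Gamma^{-1/2}(G(u)-y)\qquad\text{or}\qquad F(u)=\sqrt h\begin{pmatrix}\Gamma^{-1/2}(G(u)-y)\\ \Sigma^{-1/2}(u-u_{\rm pr})\end{pmatrix}.$$

The first choice gives ensemble Kalman inversion (EKI) [1], and the second gives its Tikhonov version (TEKI) [2]. Both aim to minimize $\Phi=\frac12|F|^2$ by iterating

$$u^j_{n+1}=u^j_n-C_n^{uF}(C_n^{FF}+I)^{-1}\big(F(u_n^j)-\sigma\xi_n^j\big),\qquad j=1,\dots,J.\tag{1}$$

The empirical covariances are normalized by $1/J$, and the $\xi^j_n$ are independent standard Gaussian vectors. The case $\sigma=1$ is the algorithm with perturbed observations, and $\sigma=0$ is the deterministic algorithm.

The particles stay in the affine hull $\mathcal B$ of the initial ensemble. We identify $\mathcal B$ with $\mathbb R^d$, where $1\le d\le J-1$. **All derivatives, critical points and minimizers refer to the restriction to $\mathcal B$.**

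The best previous results that I know of are the following.

* **Linear forward maps.** The deterministic dynamics are well understood [2, 5, 6, 7]. For perturbed observations and a fixed ensemble, [8, 9] prove collapse in continuous time, and convergence to the solution under variance inflation.
* **Nonlinear forward maps.** Weissmann [3] proves convergence of the deterministic continuous-time TEKI flow when $\Phi$ is globally strongly convex. The exponent in the rate depends on global constants and on the initial ensemble. The analysis as a local optimizer and the stochastic case are left open there.
* **Modified algorithms.** Chada and Tong [4] treat a deterministic square-root scheme with additive inflation and more particles than unknowns. Assuming bounded iterates, they show that it visits approximate critical points. They prove convergence under strong convexity. Inflation supplies their lower bound on the covariance, which they point out is unavailable for the original method. Other modifications include localization [10] and dropout [11]. The recent analyses [12, 13] assume a linear forward map.

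This paper treats (1) itself, for both values of $\sigma$, without convexity.

## 2. Results

Let $m_n$ and $C_n$ be the ensemble mean and covariance. Put $c_n=\operatorname{tr}C_n$ and $\mu_n=\lambda_{\min}(C_n)$. Throughout, $F\in C^2$. We use four hypotheses.

* **(H1)** $DF(u)$ is injective for every $u$, and $|F(u)|\to\infty$ as $|u|\to\infty$.
* **(H2)** For some matrix $L$, $\langle LF(u)-LF(v),u-v\rangle\ge|u-v|^2$ for all $u,v$.
* **(H3)** $DF$ and $D^2F$ are bounded, and $\nabla^2\Phi$ is bounded above.
* **(H4)** Near each critical point $z$, $|\Phi(u)-\Phi(z)|^\theta\le K|\nabla\Phi(u)|$ for some $\theta\in(0,1)$ and $K$.

(H2) implies (H1). **For TEKI, (H2) holds for every forward map**, because the second block of $F$ is affine and injective. (H3) is the set of assumptions of [3] with strong convexity deleted. The Łojasiewicz inequality (H4) holds if $F$ is real-analytic (see [15]), or if all critical points are nondegenerate.

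Define the event
$$\Omega_0=\{\sup_n|m_n|<\infty\ \text{ and }\ c_n\to0\}.$$

**Theorem 1 (stability).** For every initial ensemble:

(a) Under (H2) and (H3), $\mathbb P(\Omega_0)=1$.

(b) Under (H2), almost surely either $\Omega_0$ occurs or $|m_n|\to\infty$.

(c) Under (H1), $\mathbb P(\Omega_0)\ge1-K\sqrt{c_0}$, where $K$ depends only on $F$, $J$ and an upper bound for $\Phi(m_0)$.

In Theorems 2–4 we assume (H1).

**Theorem 2 (convergence).** Almost surely on $\Omega_0$:

(a) Every eigenvalue of $C_n$ is $n^{-1+o(1)}$, and $\sum_{k<n}\mu_k\asymp\sum_{k<n}c_k\asymp\log n$.

(b) $\Phi(m_n)$ converges, and $\min_{k\le n}|\nabla\Phi(m_k)|^2=O(1/\log n)$. If $\sigma=0$, then $\nabla\Phi(m_n)\to0$.

(c) Under (H4), all particles converge to the same critical point of $\Phi$.

Call a critical point a *strict saddle* if its Hessian has a negative eigenvalue.

**Theorem 3 (saddles are avoided).**

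(a) Let $\sigma=1$. For every initial ensemble, the probability that the particles converge to a nondegenerate strict saddle is zero.

(b) Let $\sigma=0$ and let $F$ be analytic. The initial ensembles that converge to a strict saddle form a Lebesgue-null subset of $\mathcal B^J$.

**Theorem 4 (rates).** Let $u_*$ be a critical point with $H=\nabla^2\Phi(u_*)\succ0$. Put
$$M_*=DF(u_*)^TDF(u_*),\qquad\lambda=\lambda_{\min}(M_*^{-1}H),\qquad \mathcal E_n=\frac1J\sum_j\Phi(u_n^j)-\Phi(u_*).$$
Let $\gamma=1$ if $\sigma=0$, and $\gamma=\frac{J+2}{J+d+2}$ if $\sigma=1$. Almost surely on the event that the particles converge to $u_*$:

(a) $\mathcal E_n\le n^{-\gamma\min(\lambda,1)+o(1)}$.

(b) If $\sigma=1$, $J=d+1$ and $H=M_*$, then $\mathcal E_n=n^{-(J+2)/(2J+1)+o(1)}$.

(c) If $\sigma=0$ and $F$ is analytic, then $\limsup\log\mathcal E_n/\log n=-\min(\lambda,1)$, except for a null set of initial ensembles.

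The condition $J=d+1$ says that the initial particles are affinely independent, which is the usual situation in high dimension. The condition $H=M_*$ holds if $G$ is linear or if $G(u_*)=y$. For large $J$, the error of the mean in (b) is about $n^{-1/4}$, although the ensemble spread is about $n^{-1/2}$.

**Corollary.** Consider TEKI with perturbed observations under (H3), with any step size and any initial ensemble. For Lebesgue-almost every $u_{\rm pr}$, the particles converge almost surely to a strict local minimizer of $\Phi$, at the rate in Theorem 4(a).

*Proof.* Changing $u_{\rm pr}$ shifts $\nabla\Phi$ by a constant vector, which is a surjective linear function of $u_{\rm pr}$. By Sard's theorem for the $C^1$ map $\nabla\Phi:\mathbb R^d\to\mathbb R^d$, all critical points are nondegenerate for almost every $u_{\rm pr}$. There are then only countably many. Apply Theorems 1(a), 2(c), 3(a) and 4(a). ∎

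The flow studied in [3] is $\dot u^j=-C^{uF}F(u^j)$. The next theorem removes both the strong convexity and the $L$-smoothness assumed there.

**Theorem 5 (the flow).** If (H2) holds and $D^2F$ is bounded, every solution of the flow is global, bounded and collapses. Under (H1), all assertions for $\sigma=0$ in Theorems 2–4 hold for bounded collapsing solutions, sampled at integer times.

**Escape can occur.** The alternative in Theorem 1(b) cannot be removed, even for analytic $G$. Take $d=1$, $J=2$, $\sigma=0$ and $F(u)=(G(u),u)$. If the particles are $m_n\pm a_n$ and $G(m_n\pm a_n)=b_n\pm a_n$, then
$$a_{n+1}=\frac{a_n}{1+2a_n^2},\qquad m_{n+1}=m_n-\frac{a_n^2(b_n+m_n)}{1+2a_n^2}.$$
Take $a_0=1$ and choose $b_n$ so that $m_n=3n$. The points $3n\pm a_n$ are distinct and do not accumulate, so a real entire function takes the required values.

**Scope.** For $\sigma=1$, degenerate saddles are not excluded, and the exponent is shown to be exact only in case (b). I do not treat the limiting SDE, or unregularized problems that violate (H1).

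## 3. One step, and the proof of Theorem 1

Matrix norms are Frobenius norms, and $K$ is a constant that may change from line to line. We often drop the index $n$ and mark step $n+1$ by a prime. In one-step formulas, $\mathbb E$ is conditional on the current ensemble.

Let $\bar F$ be the ensemble average of $F$. Let $e$ and $f$ be the matrices with columns $(u^j-m)/\sqrt J$ and $(F(u^j)-\bar F)/\sqrt J$. Then $C=ee^T$, $c=|e|^2$ and $e\mathbf 1=0$. Put
$$T=f^Tf,\qquad Q=ef^T(I+ff^T)^{-1}=e(I+T)^{-1}f^T,\qquad s=\sigma/\sqrt J.$$
Let $\Xi$ have columns $\xi^j$, and set $\zeta=\Xi\mathbf 1/\sqrt J$ and $W=\Xi(I-\mathbf 1\mathbf 1^T/J)$. Then $\zeta$ is standard Gaussian and independent of $W$, and $\mathbb EWW^T=(J-1)I$. The iteration reads

$$m'=m-Q\bar F+sQ\zeta,\qquad e'=e-Qf+sQW=e(I+T)^{-1}(I+sf^TW).\tag{2}$$

The polynomial $\det(I+sf^TW)$ equals $1$ at $W=0$, so it is almost surely nonzero. Hence $C_n$ stays invertible, and we write $P_n=C_n^{-1}$.

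Since $s^2(J-1)\le1$, we have $\mathbb EC'\preceq e(I+T)^{-1}e^T=C-ef^T(I+ff^T)^{-1}fe^T$. Therefore

$$\mathbb Ec'\le c-\frac{|ef^T|^2}{1+|f|^2}.\tag{3}$$

So $c_n$ is a nonnegative supermartingale, as in the linear theory [8]. It converges almost surely, and the decrements in (3) are summable.

Assume (H1), and write
$$A=DF(m),\qquad M=A^TA,\qquad g=\nabla\Phi(m),\qquad w=e^Tg.$$
For $m$ in a fixed compact set and $c\le1$, we have $K^{-1}I\preceq M\preceq KI$, $f=Ae+O(c)$ and $\bar F=F(m)+O(c)$. In particular $ef^T=CA^T+O(c^{3/2})$. Hence there is $\varepsilon_*\in(0,1]$, depending on the compact set, such that for $c\le\varepsilon_*$,

$$\mathbb Ec'\le c-c^2/K,\tag{4}$$

$$m'-m=-e\,(w+O(c))+sQ\zeta,\qquad |Q|\le Kc,\qquad |Q^Tg|\le K\sqrt c\,|w|.\tag{5}$$

Formula (5) is the comparison with preconditioned gradient descent used in [3, 4]. We keep the factor $e$ in front of the error term.

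**Lemma 6.** Assume (H1). For each $R$ there is $K$ with the following property. If $\Phi(m_0)\le R$ and $0<t\le1$, then with probability at least $1-K\sqrt{c_0/t}$ we have $c_n\to0$ and $\Phi(m_n)<\Phi(m_0)+t$ for all $n$.

*Proof.* Use (4) and (5) on $\{\Phi\le R+1\}$. We may assume $c_0\le t\varepsilon_*^2$, so that $\varepsilon:=\sqrt{c_0t}\le\varepsilon_*$. Let $\nu$ be the first time at which $c_n>\varepsilon$ or $\Phi(m_n)\ge\Phi(m_0)+t$.

Let $\chi$ be smooth, nondecreasing, equal to the identity on $[0,R+1]$, and eventually constant. Then $\tilde\Phi=\chi\circ\Phi$ has bounded Hessian. For $n<\nu$, (5) and Young's inequality give
$$\tilde\Phi(m')-\tilde\Phi(m)\le\big(sg^TQ\zeta-\tfrac12|w|^2\big)+Kc^2(1+|\zeta|^2).$$
If $\nu<\infty$, one of three events occurs.

1. $\sup c_n>\varepsilon$. This has probability at most $c_0/\varepsilon$.
2. The sum of the last terms over $n<\nu$ is at least $t/2$. By (4), $\mathbb E\sum_{n<\nu}c_n^2\le Kc_0$, so this has probability at most $Kc_0/t$.
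3. The stopped sum of the bracketed terms reaches $t/2$. The variable $sg^TQ\zeta$ is conditionally Gaussian with variance at most $K\varepsilon|w|^2$. So the exponential of $(K\varepsilon)^{-1}$ times this sum is a supermartingale, and the probability is at most $e^{-t/(2K\varepsilon)}\le2K\varepsilon/t$.

Each bound is $O(\sqrt{c_0/t})$. On $\{\nu=\infty\}$ we have $\sum c_n^2<\infty$ almost surely. ∎

**Proof of Theorem 1.** Part (c) is Lemma 6 with $t=1$.

Under (H2),
$$\operatorname{tr}(Lfe^T)=\frac1{2J^2}\sum_{i,j}\langle LF(u^i)-LF(u^j),u^i-u^j\rangle\ge c.\tag{6}$$
By (3), it follows that $\sum c_n^2/(1+|f_n|^2)<\infty$ almost surely.

For (b), consider the event $\{\liminf\Phi(m_n)<R\}$. On it, $f_n$ is bounded along a subsequence, so $c_n\to0$. Apply Lemma 6 at the first time when $\Phi(m_n)\le R$ and $c_n\le\delta$. The probability that the event occurs and $\Omega_0$ fails is at most $K\sqrt\delta$. Let $\delta\to0$ and then $R\to\infty$.

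For (a), (H3) gives $|f|^2\le Kc$, so $\sum c_n^2<\infty$. For all $m$ and all $c\le1$, (5) holds with $O(c)$ replaced by $O(c(1+|F(m)|))$, and $|w|\le K\sqrt c\,|F(m)|$. The upper bound on $\nabla^2\Phi$ then gives
$$\mathbb E\Phi(m')\le\Phi(m)+Kc^2(1+\Phi(m)).$$
Start at any time $N$ and stop when $c_n$ exceeds $1$. The process $(1+\Phi(m_n))\prod_{N\le k<n}(1+Kc_k^2)^{-1}$ is then a nonnegative supermartingale, so it is almost surely bounded. Since $\sum c_k^2<\infty$, $\Phi(m_n)$ is bounded. ∎

## 4. The collapse is isotropic: proof of Theorem 2(a)

The event $\Omega_0$ is covered by countably many events of the form
$$\{|m_n|\le R\text{ and }c_n\le\varepsilon_*(R)\text{ for all }n\ge N\}.$$
In Sections 4–6 we work on one of these, stopping the process when the condition first fails. Pathwise estimates are meant for all large $n$, and their constants may depend on the path.

**An upper bound.** Let $\tilde c_n$ equal $c_n$ before the stopping time and $0$ from then on. By (4), $\tilde c_n$ is a supermartingale, and Jensen's inequality gives $\mathbb E\tilde c_{N+k}\le K/k$. Hence $\mathbb P(\sup_{k\ge2^i}\tilde c_{N+k}>i^22^{-i})\le K/i^2$. By Borel–Cantelli,

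$$c_n\le n^{-1+o(1)}.\tag{7}$$

Also $|\Xi_n|=O(\sqrt{\log n})$ almost surely. So for fixed $k$, terms of size $O(c_n^{3/2}(1+|\Xi_n|)^k)$ are summable. We call such terms *negligible*.

**Drifts.** A martingale converges where the sum of its conditional variances is finite, and is little-$o$ of that sum elsewhere [20, §§12.13–12.14]. Say that $X_n$ *has drift* $D_n$ if $X_{n+1}-X_n-D_n$ is the sum of a negligible term and a martingale difference with conditional variance $O(c_n)$. With $S_n=\sum_{k<n}c_k$, this implies

$$\max_{l\le n}\Big|X_n-X_l-\sum_{l\le k<n}D_k\Big|=O(1)+o(S_n).\tag{8}$$

For $\sigma=0$ there is no martingale term, and the right side is $O(1)$.

**The covariance step.** Put $V=P^{1/2}e$, so that $VV^T=I$ and $V\mathbf 1=0$. Then $Z=WV^T$ has independent standard Gaussian entries. Put
$$B=fV^T=AC^{1/2}+O(c),\qquad\Theta=B^TB=C^{1/2}MC^{1/2}+O(c^{3/2}).$$
The constants in these errors do not involve the condition number of $C$.

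By (2), $P^{1/2}e'=V-B^Tf+sB^TW$ up to a negligible term. Hence $P^{1/2}C'P^{1/2}=I+Y$, where $Y=Y_1+Y_2+\text{negligible}$ and
$$Y_1=s(B^TZ+Z^TB),\qquad Y_2=-2\Theta+s^2B^TWW^TB.$$
In particular $Y\to0$. The identities $\mathbb E[ZB^TZ]=B$, $\mathbb E[ZZ^T]=dI$ and $\mathbb E[Z^TBB^TZ]=(\operatorname{tr}\Theta)I$ give
$$\mathbb EY_1^2=s^2\big((d+2)\Theta+(\operatorname{tr}\Theta)I\big).$$
Also $\mathbb EY_1=0$ and $\mathbb EY_2=(s^2(J-1)-2)\Theta$. Setting $\beta=2-s^2(J-d-2)$, we obtain

$$\mathbb E[Y_1^2-Y_2]=(\beta+s^2)\Theta+s^2(\operatorname{tr}\Theta)I.\tag{9}$$

The increment of $\log\det P$ is
$$-\log\det(I+Y)=-\operatorname{tr}Y_1-\operatorname{tr}Y_2+\tfrac12\operatorname{tr}Y_1^2+\text{negligible}.$$
Therefore

$$\log\det P\ \text{ has drift }\ \beta\operatorname{tr}(CM).\tag{10}$$

With $\hat P=P/\operatorname{tr}P$, the increment of $\log\operatorname{tr}P$ is
$$\log\operatorname{tr}\big(\hat P(I+Y)^{-1}\big)=-\operatorname{tr}(\hat PY_1)+\operatorname{tr}\big(\hat P(Y_1^2-Y_2)\big)-\tfrac12\big(\operatorname{tr}(\hat PY_1)\big)^2+\text{negligible}.$$
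We have $\operatorname{tr}(\hat PC^{1/2}MC^{1/2})=\operatorname{tr}M/\operatorname{tr}P\le K\mu$. By (9), the drift of $\log\operatorname{tr}P$ is at most $K\mu+s^2\operatorname{tr}(CM)$.

**The Lyapunov function.** Define
$$\Psi=\log\operatorname{tr}P-\frac1d\log\det P.$$
If $\kappa$ is the ratio of the extreme eigenvalues of $C$, then $\frac1d\log\kappa\le\Psi\le\log(d\kappa)$. For every ensemble size,
$$\beta-ds^2=2-s^2(J-2)\ge1.$$
Since $\operatorname{tr}(CM)\ge c/K$, it follows that

$$\Psi\ \text{ has drift at most }\ K\mu-c/K.\tag{11}$$

**Conclusion.** Put $\tau_n=\sum_{k<n}\operatorname{tr}(C_kM_k)$, so that $\tau_n\asymp S_n$. Since $\det P_n\to\infty$, (8) and (10) show that $S_n\to\infty$ and $\log\det P_n\sim\beta\tau_n$. Since $\Psi\ge0$, (8) and (11) give $\sum_{k<n}\mu_k\ge S_n/K$.

The drift in (11) is negative whenever $\Psi$ exceeds a fixed constant. Apply (8) from the last time $l\le n$ at which $\Psi$ is below that constant, or from $N$ if there is none. This gives $\Psi_n=o(S_n)$. For $\sigma=0$ it gives $\Psi_n=O(1)$, that is,

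$$c_n\le K\mu_n\qquad(\sigma=0).\tag{12}$$

Thus every eigenvalue of $C_n$, and also $\tau_{n+1}-\tau_n$, equals $\exp(-(\beta/d+o(1))\tau_n)$. The increments of $e^{a\tau_n}$ therefore tend to $\infty$ for $a>\beta/d$ and to $0$ for $0<a<\beta/d$. Hence

$$\tau_n\sim\frac d\beta\log n.\tag{13}$$

This proves Theorem 2(a). ∎

## 5. Proof of Theorem 2(b) and (c)

By (5), $m_{k+1}-m_k+C_kg_k=sQ_k\zeta_k+O(c_k^{3/2})$. By (7), the martingale $\sum k^aQ_k\zeta_k$ converges for every $a<1/2$. Summation by parts gives
$$r_n:=\sum_{k\ge n}(m_{k+1}-m_k+C_kg_k),\qquad|r_n|\le n^{-1/2+o(1)}.$$

The points $z_n=m_n+r_n$ satisfy $z_{n+1}=z_n-C_ng_n$. Since $\nabla\Phi(z_n)=g_n+O(|r_n|)$ and $|C_ng_n|\le\sqrt{c_n}|w_n|$, we get
$$\Phi(z_{n+1})\le\Phi(z_n)-\tfrac12|w_n|^2+Kc_n|r_n|^2.$$
So $\Phi(z_n)+n^{-1/2}$ eventually decreases to a limit $\Phi_\infty$. The positive numbers $v_n=\Phi(z_n)+n^{-1/2}-\Phi_\infty$ satisfy

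$$v_n-v_{n+1}\ge\tfrac14\big(|w_n|^2+n^{-3/2}\big).\tag{14}$$

In particular $\Phi(m_n)\to\Phi_\infty$ and $\sum\mu_n|g_n|^2\le\sum|w_n|^2<\infty$. With Theorem 2(a), this bounds $\min_{k\le n}|g_k|^2$ as claimed.

If $\sigma=0$, then $\sum c_n|g_n|^2<\infty$ by (12). The increments of $|\nabla\Phi(z_n)|^2$ are $O(c_n(|g_n|^2+|r_n|^2))$, so they are summable. Thus $|g_n|$ converges, and its limit must be $0$. This proves (b).

For (c) we adapt Łojasiewicz's argument (see [15]) to a preconditioner that is well conditioned only on average. The limit set of $(z_n)$ is compact, and $\Phi=\Phi_\infty$ on it. The inequality in (H4) holds trivially near noncritical points. A finite cover therefore gives $\theta\in(\frac12,1)$ with
$$|\Phi(z_n)-\Phi_\infty|^\theta\le K|\nabla\Phi(z_n)|.$$
Hence $v_n^{2\theta}\le K(|g_n|^2+n^{-\theta})$. By (7) and (14), $\mu_nv_n^{2\theta}\le K(v_n-v_{n+1})$. It follows that
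$$v_{n+1}^{1-2\theta}-v_n^{1-2\theta}\ge(2\theta-1)v_n^{-2\theta}(v_n-v_{n+1})\ge\mu_n/K.$$
By Theorem 2(a), $v_n\le K(\log n)^{-p}$ with $p=1/(2\theta-1)>1$.

On the block $I_i=\{n:2^i\le\log n<2^{i+1}\}$, Cauchy–Schwarz and (14) give
$$\sum_{I_i}|z_{n+1}-z_n|\le\Big(\sum_{I_i}c_n\Big)^{1/2}\Big(\sum_{I_i}|w_n|^2\Big)^{1/2}\le K2^{i(1-p)/2}.$$
This is summable in $i$. So $z_n$, $m_n$ and all particles converge to the same point, which is critical by (b). ∎

## 6. Proof of Theorem 4(a) and (b)

At any critical point $u_*$ we have $H-M_*=\sum_iF_i(u_*)\nabla^2F_i(u_*)$. A second-order Taylor expansion gives

$$f^T\bar F=w+\pi(e)+o(c)\qquad\text{as }(m,e)\to(u_*,0).\tag{15}$$

Here $\pi(e)\in\mathbb R^J$ is the vector with entries $\frac{\sqrt J}2e_j^T(H-M_*)e_j$ minus their average, where $e_j$ are the columns of $e$.

Suppose that the particles converge to $u_*$ and that $H\succ0$. Put $x=m-u_*$, $\alpha=P^{1/2}x$ and $q=|\alpha|^2$. Then $|x|^2\le cq$. By Theorem 2(a) and (13),

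$$\mathcal E_n\asymp|x_n|^2+c_n=n^{-1+o(1)}(1+q_n),\qquad s^2\tau_n=(1-\gamma+o(1))\log n.\tag{16}$$

The second formula uses $s^2d/\beta=1-\gamma$.

**The drift of $\log(1+q)$.** By (2) and (15), $\eta:=P^{1/2}(m'-m)=\eta_1+\eta_2+\text{negligible}$, where
$$\eta_1=sB^T\zeta,\qquad\eta_2=-B^T\bar F=-C^{1/2}g-V\pi(e)+o(c).$$
Note that $|\eta_2|\le Kc(1+|\alpha|)$. We have $q'=(\alpha+\eta)^T(I+Y)^{-1}(\alpha+\eta)$. Up to $(1+q)$ times a negligible term,
$$q'-q=\big[2\alpha^T\eta_1-\alpha^TY_1\alpha\big]+\big[2\alpha^T\eta_2+|\eta_1|^2-2\alpha^TY_1\eta_1+\alpha^T(Y_1^2-Y_2)\alpha\big].$$

Since $\zeta$ and $Z$ are independent, the first bracket has mean zero and variance $4s^2(1+q)\alpha^T\Theta\alpha$. By (9), the second has mean
$$2\alpha^T\eta_2+s^2(1+q)\operatorname{tr}\Theta+(\beta+s^2)\alpha^T\Theta\alpha.$$
Expanding the logarithm to second order shows that $\log(1+q)$ has drift

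$$s^2\operatorname{tr}(CM)+\frac{(\beta-s^2)\,x^TM_*x-2x^THx-2\alpha^TV\pi(e)}{1+q}+o(c).\tag{17}$$

Here $\beta-s^2=2-s^2(J-d-1)\le2$.

**Proof of (b).** If $J=d+1$ and $H=M_*$, the fraction in (17) vanishes. By (8), $\log(1+q_n)=s^2\tau_n+o(\log n)$. Now (16) gives $\mathcal E_n=n^{-\gamma+o(1)}$, with $\gamma=(J+2)/(2J+1)$. ∎

**Proof of (a).** Fix $\varepsilon\in(0,1)$, and call $n$ *far* if $q_n\ge n^\varepsilon$. At other times, (16) gives $\mathcal E_n\le n^{-1+\varepsilon+o(1)}$.

Put $\varphi=\Phi(m)-\Phi(u_*)=(\frac12+o(1))x^THx$. At a far time, (5) gives
$$\log\frac{\varphi'}{\varphi}\le\frac{\varphi'-\varphi}\varphi=-\frac{|w|^2}\varphi+\frac{sg^TQ\zeta}\varphi+O\Big(\frac{c^{3/2}}{|x|}+\frac{c^2(1+|\zeta|^2)}{|x|^2}\Big).$$
At far times $|x_n|^2\ge n^{-1+\varepsilon-o(1)}$, so the error terms are summable over far times. The same holds for the conditional variances $O(c^2/|x|^2)$ of the martingale terms. By Cauchy–Schwarz, $|w|^2\ge(x^Tg)^2/q$, and hence
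$$\frac{|w|^2}{\varphi}\ge\frac{2x^THx}{1+q}-o(c).$$
Also, the term containing $\pi$ in (17) is $o(c)$ at far times.

Put $\ell=\min(\lambda,1)$ and $\mathcal L=\ell\log(1+q)+(1-\ell)\log\varphi$. The quadratic terms in the increment of $\mathcal L$ total at most $2x^T(\ell M_*-H)x/(1+q)$, which is nonpositive. So, uniformly over intervals $[l,n]$ of far times beyond a fixed large $n_0$,
$$\mathcal L_n\le\mathcal L_l+\ell s^2\tau_n+o(\log n).$$

At far times, $\mathcal L_n=\log|x_n|^2+(\ell+o(1))\log n$. Given a far $n$, take the smallest admissible $l\ge n_0$. If $l>n_0$, then $l-1$ is not far, so
$$|x_l|\le|x_{l-1}|+l^{-1+o(1)}\le l^{(\varepsilon-1)/2+o(1)}.$$
Whether or not $l=n_0$, we get $\mathcal L_l\le(\varepsilon+o(1))\log n$. With (16), this yields $|x_n|^2\le n^{-\ell\gamma+\varepsilon+o(1)}$. Let $\varepsilon\downarrow0$ along a sequence. ∎

## 7. Proof of Theorem 3(a)

Noise is known to repel stochastic approximations from unstable points [16]. Here, however, the preconditioner keeps fluctuating, and the noise in the mean may be much smaller than the distance to the saddle. In that regime we use the randomness of the covariance to push the mean away.

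We need two standard results.

* *Diffusion approximation* [18, Corollary 7.4.2]. Suppose that Markov chains with time steps $\varepsilon_i^2\to0$ have increments $\varepsilon_i^2(b+o(1))+\varepsilon_i(a+o(1))\xi$, locally uniformly in the state, with $\xi$ standard Gaussian. Suppose that their initial states converge, and that the SDE with smooth coefficients $b,a$ does not explode. Then the chains converge in law to its solution.
* *Support theorem* [19]. Consider a continuous path on a finite time interval, starting at the initial state and lying in an open set where a smooth diffusion is elliptic. With positive probability the diffusion stays within any prescribed distance of this path.

Nondegenerate critical points are isolated, so it suffices to treat one nondegenerate strict saddle $u_*$. Let $\mathcal D=\{\limsup\Phi(m_n)<\Phi(u_*)\}$, and let $\psi(m,e)$ be the probability of $\mathcal D$ from the state $(m,e)$.

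**Claim.** If $(m^i,e^i)\to(u_*,0)$ and the covariances have bounded condition numbers, then $\psi(m^i,e^i)\not\to0$.

The claim implies the theorem. Indeed, on the event of convergence to $u_*$, Lévy's zero–one law gives $\psi(m_n,e_n)\to\mathbf 1_{\mathcal D}=0$ almost surely. But by Theorem 2(a), $c_n/\mu_n$ is bounded along a subsequence.

*Proof of the claim.* Put $\varepsilon_i=|e^i|$ and $r_i=\varepsilon_i+|m^i-u_*|$. Rescale the chain started from $(m^i,e^i)$ by
$$X=(m-u_*)/r_i,\qquad E=e/\varepsilon_i,$$
and give it time step $\varepsilon_i^2$. Along a subsequence, $\varepsilon_i/r_i\to\omega\in[0,1]$, and the initial states converge to $(X_0,E_0)$ with $E_0$ of rank $d$.

Write $A_*=DF(u_*)$. By (2) and (15), the increments have the form required above, with limit equation
$$\begin{aligned}dX&=-\big(EE^THX+\omega E\pi(E)\big)\,dt+\omega s\,EE^TA_*^T\,d\mathcal V,\\ dE&=-EE^TM_*E\,dt+s\,EE^TA_*^T\,d\mathcal W.\end{aligned}$$
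Here $\mathcal V$ and $\mathcal W$ are independent Brownian motions whose unit increments have the laws of $\zeta$ and $W$. There is no explosion, because $|E|^2$ is a nonnegative local supermartingale and the equation for $X$ is affine given $E$. So the rescaled chains converge in law.

Let $\Lambda=4K^2$, where $K$ is the constant of Lemma 6 for $R=\Phi(u_*)$. We show that for some $t$, with positive probability,

$$\tfrac12X_t^THX_t+\Lambda\omega^2|E_t|^2<0.\tag{18}$$

If $E$ has rank $d$, then $EE^TA_*^T$ maps onto $\mathbb R^d$. So the equation for $E$ is elliptic on the rank-$d$ matrices in the space $\{E:E\mathbf 1=0\}$.

*Case $\omega>0$.* The joint system is elliptic there too. Apply the support theorem to a path that keeps $E=E_0$ and moves $X$ far along a negative eigendirection of $H$.

*Case $\omega=0$.* Now $|X_0|=1$, so $HX_0\ne0$. Choose $v$ with $v^THv<0$ and $v^THX_0\ne0$. Since $\langle-Hv,v\rangle>0$, there is a symmetric positive definite $D$ with $DHv=-v$.

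The matrix $\tilde H=D^{1/2}HD^{1/2}$ has the eigenvector $D^{-1/2}v$ with eigenvalue $-1$. The inner product of this eigenvector with $\tilde X_0=D^{-1/2}X_0$ is $-v^THX_0\neq0$. Hence the solution of $\dot X=-DHX$ satisfies
$$X_t^THX_t=\tilde X_0^T\tilde H\exp(-2t\tilde H)\tilde X_0\to-\infty.$$
Fix $t$ at which this is negative.

Let $D_r$, $0\le r\le t$, move linearly from $E_0E_0^T$ to $D$ in a very short time and then stay at $D$. With positive probability, $E$ stays close to the path $D_r^{1/2}(E_0E_0^T)^{-1/2}E_0$. The solution of $\dot X=-EE^THX$ depends continuously on $EE^T\in L^1[0,t]$, so (18) follows.

In both cases, $(X_t,E_t)$ lies with positive probability in a bounded open set $\mathcal O$ on whose closure (18) holds. By weak convergence, the rescaled chains lie in $\mathcal O$ at time $t$ with probability bounded away from zero. On $\mathcal O$, for large $i$,
$$\Phi(m)+\Lambda c-\Phi(u_*)=r_i^2\big(\tfrac12X^THX+\Lambda\omega^2|E|^2+o(1)\big)<0.$$
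From such a state, Lemma 6 with threshold $\Lambda c$ shows that $\mathcal D$ has probability at least $\frac12$. ∎

## 8. Proof of Theorems 3(b) and 4(c)

Let $\sigma=0$ and let $F$ be analytic. We use a cone argument, in the spirit of the stable-manifold approach to gradient descent [17].

The update map is analytic on $\mathbb R^d\times\{e:e\mathbf 1=0\}$ and has the form

$$m'=m-ee^T\nabla\Phi(m)+R_3,\qquad e'=e-ee^TM(m)e+R_4,\tag{19}$$

where $R_k(m,e)$ is analytic and vanishes to order $k$ in $e$. Its Jacobian at $e=0$ is the identity. So its Jacobian determinant is nonzero almost everywhere, and preimages of null sets are null.

By Section 4 and (12), $P'=P^{1/2}(I+Y)^{-1}P^{1/2}=P+2M+O(\sqrt c)$. Therefore

$$2nC_n\to M(z)^{-1}\quad\text{whenever the particles converge to }z.\tag{20}$$

Fix a critical point $u_*$. The iteration commutes with affine changes of coordinates, so we may assume $u_*=0$ and $M_*=I$. Let $\lambda$ be the smallest eigenvalue of $H$, of either sign.

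**Lemma 7.** Let $0\le b<\frac12$ and $b>\lambda/2$. There is $\rho>0$ such that only a null set of initial ensembles satisfies

$$|m_n|\le\rho n^{-b}\quad\text{and}\quad|2nC_n-I|\le\rho\tag{21}$$

for all large $n$.

*Proof.* Take two orbits $(m,e)$ and $(\tilde m,\tilde e)$ that satisfy (21) for all $n\ge N$, where $N$ is large depending on $\rho$. Write $\delta$ for differences between them. Constants below do not depend on $\rho\le\frac12$.

We have $\delta(Ce)=\frac12(C+\tilde C)\delta e+\frac12\delta C\,(e+\tilde e)$ and $\langle\delta e,\delta C(e+\tilde e)\rangle=|\delta C|^2$. Hence
$$\langle\delta e,\delta(Ce)\rangle\ge\frac{1-\rho}{2n}|\delta e|^2,\qquad|\delta(Ce)|\le\frac Kn|\delta e|.$$
Applying the mean value theorem to the other terms in (19) gives
$$|\delta e'|\le\Big(1-\frac1{2n}+\frac{K\rho}n\Big)|\delta e|+Kn^{-3/2}|\delta m|,$$
$$\delta m'=\Big(I-\frac H{2n}\Big)\delta m+O\big(\rho n^{-1}|\delta m|+\rho n^{-1/2-b}|\delta e|\big).$$

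Split $\delta m=\delta_1+\delta_2$ orthogonally, with $\delta_1$ in the $\lambda$-eigenspace of $H$. Let $\lambda_2$ be the next eigenvalue of $H$, or $\infty$ if there is none, and put $b_1=\min(b,\lambda_2/2)>\lambda/2$. Define
$$a_n=|\delta_1|,\qquad\hat a_n=|\delta_2|+\sqrt\rho\,n^{1/2-b}|\delta e|.$$
Whenever $a_n>\hat a_n$, the estimates above give
$$a_{n+1}\ge\Big(1-\frac{\lambda/2+K\sqrt\rho}n\Big)a_n,\qquad\hat a_{n+1}\le\Big(1-\frac{b_1-K\sqrt\rho}n\Big)a_n.$$

Choose $\rho$ with $\lambda/2+2K\sqrt\rho<b_1$. If $a_N>\hat a_N$, this inequality persists, and $a_n$ is at least a positive multiple of $n^{-\lambda/2-K\sqrt\rho}$. This contradicts $a_n\le2\rho n^{-b}$.

Now consider the closed set of states at time $N$ whose orbits satisfy (21) for all $n\ge N$. By the above, no two of its points differ only by a shift of $m$ along a $\lambda$-eigenvector. So it is null by Fubini's theorem. Take its preimage at time $0$, and then the union over $N$. ∎

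**Proof of Theorem 3(b).** At a strict saddle $\lambda<0$, so Lemma 7 applies with $b=0$. By (20), the saddle has a neighbourhood such that only a null set of ensembles converges to a point of that neighbourhood. Countably many such neighbourhoods cover all strict saddles. ∎

**Proof of Theorem 4(c).** The upper bound is Theorem 4(a). If $\lambda\ge1$, the lower bound follows from $\mathcal E_n\ge c_n/K$ and (20). If $\lambda<1$ and the limsup is smaller than $-\lambda$, then $|m_n|=o(n^{-b})$ for some rational $b\in(\lambda/2,\frac12)$. By Lemma 7 and (20), this happens only on a null set. ∎

## 9. Proof of Theorem 5

The flow is $\dot m=-ef^T\bar F$, $\dot e=-eT$. It preserves the rank of $e$. By (6), $\dot c=-2|ef^T|^2\le-c^2/K$, so $c$ decreases and $\int c^2\,dt<\infty$.

If $D^2F$ is bounded, then $f=Ae+O(c)$ and $\bar F=F(m)+O(c)$ hold globally. By (H2), $|A|\le K(1+|m|)\le K(1+|F(m)|)$. So $f^T\bar F=w+O(c(1+|F(m)|))$, and
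$$\frac d{dt}\Phi(m)=-w^Tf^T\bar F\le Kc^2(1+\Phi(m)).$$
Gronwall's inequality gives boundedness and global existence. Then $c\to0$.

Now assume only (H1). Take $m$ in a compact set and $c$ small. In unit time each particle moves by $O(c)$, so $f$ and $\bar F$ change by $O(c)$. Write $e(t)=e(0)U(t)$, where $\dot U=-UT$ and $U(0)=I$. Integration shows that the time-one map satisfies
$$e'=e\big(I-T+O(c^{3/2})\big),\qquad m'=m-e\,(w+O(c)).$$

These expansions give (4), (5) and $Y=-2\Theta+O(c^{3/2})$. They also give (17), with $\pi(e)$ replaced by a vector of size $O(c)$. Nothing else about the update was used in Sections 4–6 when $\sigma=0$.

If $F$ is analytic, the time-one map is an analytic diffeomorphism from its open domain onto its image, and it has the form (19). So Section 8 applies as well. ∎

**Remark on sources.** Inverse covariances are a familiar tool in the linear deterministic theory (see [6, 13]). Tan and Chen [14] use an inverse-covariance Lyapunov function for ensemble Langevin samplers, which do not collapse. The function $\Psi$ is scale invariant, so it can control the shape of an ensemble whose size tends to zero.
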